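# A short proof that the multivariate q-Racah polynomials are coupling coefficients of su_q(1,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genest, Iliev and Vinet proved that the Gasper–Rahman multivariate $q$-Racah polynomials are the connection coefficients between two bases of multivariate $q$-Hahn or $q$-Jacobi polynomials, and hence are $3nj$-symbols of $su_q(1,1)$. We give a short proof, including all signs and normalizations. For three tensor factors, we restrict the connection formula to two edges of a triangle. One edge shows that a certain matrix is upper triangular, and the other shows that it is lower triangular. Its diagonal entries are the coefficients of the $q$-Racah ${}_4\phi_3$. No property of the $q$-Racah polynomials is assumed.

## 1. Introduction

### Known results

The theorem proved here is the main result of Genest, Iliev and Vinet [6, Propositions 5 and 6, §3.5]. Its $q=1$ version is due to Iliev and Xu [9]. Scarabotti [15] had obtained the Gasper–Rahman polynomials [5] as connection coefficients for a different pair of $q$-Hahn bases. De Bie and De Clercq [1] proved a $(-q)$-analogue.

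The difficulty lies in the case of three factors, that is, in the quantum $6j$-symbol (see [10], and [12] for the positive discrete series). The simplest routes to it that I know are the following.

* **Direct computation.** This is Dunkl's proof [2], reproduced in [15]. It needs further basic hypergeometric identities to reach the standard ${}_4\phi_3$.
* **Generating functions.** The proof in [6] passes to little $q$-Jacobi polynomials and takes a second limit using a ${}_3\phi_2$–${}_2\phi_1$ transformation. It then recognizes a known generating function of the $q$-Racah polynomials. A separate calculation, omitted there, matches the normalizations.
* **The Askey–Wilson algebra.** One shows that two intermediate Casimir operators satisfy the Askey–Wilson relations, and then uses the representation theory of that algebra [7, 8].
* **A one-variable model.** The problem can be reduced to an expansion of products of $q$-shifted factorials [12, Remark 4.11(iii)]. Rosengren [14] solves such problems by establishing a generalized binomial theorem (Jackson's ${}_8W_7$ sum) and applying it twice. The $q$-Racah case is a limit.

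### What is new

The theorem is not new. The proof in Section 4 is, to my knowledge. It produces the ${}_4\phi_3$, its normalization and its sign together, from the fact that a matrix which is both upper and lower triangular is diagonal. It uses no limit, series transformation, generating function or relation between Casimir operators.

Only two results are quoted in the whole proof: the orthogonality of the one-variable $q$-Hahn polynomials, and the $q$-Chu–Vandermonde sum, used once for an endpoint value. The Clebsch–Gordan decomposition is proved along the way. The orthogonality of the $q$-Racah and Gasper–Rahman polynomials is a consequence.

Several ideas are borrowed. Working with lowest-weight vectors and their boundary values is in the spirit of Dunkl [2, 3]. Leonard [13] showed that polynomiality in both indices leads to the $q$-Racah family. A triangular–diagonal–triangular factorization of the $q$-Racah matrix appears in Terwilliger [16, §4], where it is read off from the known sum. We go in the opposite direction. The induction in Section 5 is the usual tree method, as in [6, 15].

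## 2. Statement

Let $0<q<1$ and $\mathbb N=\{0,1,\dots\}$. Write $(z)_k=\prod_{i=0}^{k-1}(1-zq^i)$ and $(z_1,\dots,z_r)_k=(z_1)_k\cdots(z_r)_k$. We replace the parameters $\alpha_i>0$ of [6] by $a_i=q^{\alpha_i+1}$, so all parameters $a,b,c,a_i$ lie in $(0,q)$. The *level* of $\mathbf y\in\mathbb N^d$ is $y_1+\dots+y_d$.

### The q-Hahn functions

Put

$$
\omega^{a,b}(x,y)=a^y\frac{(a)_x(b)_y}{(q)_x(q)_y},\qquad
g_n(a,b)=\frac{(a)_n}{(q,b,abq^{n-1})_n},
$$

$$
Q_n^{a,b}(x;N)=\sum_{k=0}^n\frac{(q^{-n},abq^{n-1},q^{-x})_k}{(q,a,q^{-N})_k}\,q^k .
$$

For $x,y\in\mathbb N$ with $N=x+y\ge n$, define

$$
C_n^{a,b}(x,y)=(-1)^n(q)_N\left[\frac{\omega^{a,b}(x,y)\,a^{-n}g_n(a,b)}{(q,abq^{2n})_{N-n}}\right]^{1/2}Q_n^{a,b}(x;N). \tag{1}
$$

For all other integers $x,y$, put $C_n^{a,b}(x,y)=0$. These are the orthonormal $q$-Hahn functions, denoted $\widehat h_n$ in [6]. The two quoted facts are:

**(H)** For each $N$, the matrix $\big(C_n^{a,b}(x,N-x)\big)_{n,x=0}^N$ is orthogonal [11, (14.6.2)].

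**(V)** $Q_n^{a,b}(N;N)=(-a)^nq^{n(n-1)/2}(b)_n/(a)_n$ [4, (1.5.3)].

### The two bases

Let $d\ge2$, $\mathbf m,\mathbf n\in\mathbb N^{d-1}$ and $\mathbf y\in\mathbb N^d$. Denote partial sums by $M_k,N_k,Y_k$, with $M_0=N_0=0$. Put

$$
p_k=a_1\cdots a_k\,q^{2N_{k-1}},\qquad b_k=a_2\cdots a_{k+1}\,q^{2M_{k-1}},
$$

and define

$$
\Psi_{\mathbf n}(\mathbf y)=\prod_{k=1}^{d-1}C_{n_k}^{p_k,a_{k+1}}(Y_k-N_{k-1},\,y_{k+1}),
$$

$$
\Xi_{\mathbf m}(\mathbf y)=\Bigg[\prod_{k=1}^{d-2}C_{m_k}^{b_k,a_{k+2}}(Y_{k+1}-y_1-M_{k-1},\,y_{k+2})\Bigg]\,
C_{m_{d-1}}^{a_1,b_{d-1}}(y_1,\,Y_d-y_1-M_{d-2}).
$$

By repeated use of (H), the $\Psi_{\mathbf n}$ with $N_{d-1}\le L$ form an orthonormal basis of the functions on level $L$. So do the $\Xi_{\mathbf m}$ with $M_{d-1}\le L$. The remaining ones vanish on that level.

These are the multivariate $q$-Hahn bases of [6]. The extra indices used there, $n_d=L-N_{d-1}$ and $m_d=L-M_{d-1}$, only record the level.

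The $q$-Jacobi bases of [6] are the functions of $y_2,\dots,y_d$ given by

$$
\mathcal J_{\mathbf n}=\lim_{y_1\to\infty}\Psi_{\mathbf n},\qquad \mathcal Q_{\mathbf m}=\lim_{y_1\to\infty}\Xi_{\mathbf m}.
$$

Indeed, the termwise limit of (1) is $(-1)^n$ times the orthonormal little $q$-Jacobi function:

$$
\lim_{x\to\infty}C_n^{a,b}(x,y)=(-1)^n\left[\frac{a^{y-n}(b)_y\,(a)_\infty\, g_n(a,b)}{(q)_y\,(abq^{2n})_\infty}\right]^{1/2}
\sum_{k=0}^n\frac{(q^{-n},abq^{n-1})_k}{(q,a)_k}\,q^{k(y+1)} .
$$

### The q-Racah functions

Given $a,b,c$ and $0\le m,n\le N$, put $t=abcq^{N-1}$ and

$$
\Phi_{mn}=\sum_{k=0}^{N}\frac{(q^{-m},bcq^{m-1},q^{-n},abq^{n-1})_k}{(q,b,t,q^{-N})_k}\,q^k,
$$

$$
u_m=b^{-m}g_m(b,c)\,g_{N-m}(a,bcq^{2m}),\qquad v_n=b^{-n}g_n(b,a)\,g_{N-n}(c,abq^{2n}),
$$

$$
K_{mn}(a,b,c;N)=(q,t)_N\sqrt{b^Nu_mv_n}\;\Phi_{mn}. \tag{2}
$$

Put $K_{mn}=0$ unless $0\le m,n\le N$. The $q$-Racah polynomial is

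$$
r_m(n)=(q/ab)^{m/2}(b,t,q^{-N})_m\,\Phi_{mn}.
$$

As usual, it is extended to all $n$ and $N$ by summing over $k\le m$ and cancelling denominators against the prefactor.

For $1\le k\le d-2$, let $K^{(k)}$ and $r^{(k)}$ denote $K_{mn}$ and $r_m(n)$ with

$$
(a,b,c;\,m,n,N)=(a_1,\,b_k,\,a_{k+2};\ m_k,\ N_k-M_{k-1},\ N_{k+1}-M_{k-1}). \tag{3}
$$

Define $\beta_k$ by $q^{\beta_k+1}=a_1\cdots a_{k+1}$. The Gasper–Rahman polynomial and its weight, at the point $(N_1,\dots,N_{d-2})$, are $Z_{\mathbf m}(\mathbf n)=\prod_{k=1}^{d-2}r^{(k)}$ and

$$
\chi(\mathbf n)=\prod_{k=0}^{d-2}\frac{(a_{k+2})_{n_{k+1}}\,(q^{\beta_{k+1}})_{N_k+N_{k+1}}}{(q)_{n_{k+1}}\,(q^{\beta_k+1})_{N_k+N_{k+1}}}\;
\prod_{k=1}^{d-2}\frac{1-q^{\beta_k+2N_k}}{1-q^{\beta_k}}\,a_{k+1}^{-N_k}.
$$

**Theorem** (Genest–Iliev–Vinet). *Let $\mathcal R_{\mathbf m}(\mathbf n)=\prod_{k=1}^{d-2}K^{(k)}$. With all sums taken over the $\mathbf n$ satisfying $N_{d-1}=M_{d-1}$, the following hold.*

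*(a) The connection formulas are*

$$
\Xi_{\mathbf m}=\sum_{\mathbf n}\mathcal R_{\mathbf m}(\mathbf n)\,\Psi_{\mathbf n},\qquad
\mathcal Q_{\mathbf m}=\sum_{\mathbf n}\mathcal R_{\mathbf m}(\mathbf n)\,\mathcal J_{\mathbf n}.
$$

*(b) The $\mathcal R_{\mathbf m}(\mathbf n)$ are the $3nj$-symbols relating the couplings $1(\cdots((23)4)\cdots d)$ and $(\cdots((12)3)\cdots d)$ of $d$ positive discrete series representations of $su_q(1,1)$.*

*(c) $(-1)^mK_{mn}$ is the orthonormal $q$-Racah function $\widehat r_m(n)$, and*

$$
\mathcal R_{\mathbf m}(\mathbf n)=(-1)^{M_{d-2}}\sqrt{\frac{\chi(\mathbf n)}{\Upsilon_{\mathbf m}}}\;Z_{\mathbf m}(\mathbf n),
\qquad\text{where}\quad \Upsilon_{\mathbf m}=\sum_{\mathbf n}\chi(\mathbf n)Z_{\mathbf m}(\mathbf n)^2 .
$$

Sections 3–5 prove (a) and (b). Part (c) is a rearrangement of finite products, written out in Section 6.

## 3. Two factors

Formula (1) and (V) give the endpoint values

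$$
C_n^{a,b}(0,n)=(-1)^n\sqrt{(q,b)_n\,g_n(a,b)}=(-1)^n\sqrt{\frac{(a)_n}{(abq^{n-1})_n}}, \tag{4}
$$

$$
C_n^{a,b}(N,0)=\left[\frac{a^nq^{n(n-1)}(q,a)_N\,g_n(b,a)}{(q,abq^{2n})_{N-n}}\right]^{1/2}. \tag{5}
$$

Let $s_a(x)=\sqrt{(1-q^x)(1-aq^{x-1})}$. It is zero for $x=0$ and positive for $x\ge1$. On functions on $\mathbb N^d$, define the raising operator

$$
(Ef)(\mathbf y)=\sum_{i=1}^d\Big(\prod_{j<i}a_j^{1/2}q^{y_j}\Big)\,s_{a_i}(y_i)\,f(\mathbf y-\mathbf e_i).
$$

It maps functions on level $L-1$ to functions on level $L$.

**Lemma.** *Let $d=2$, $(a_1,a_2)=(a,b)$, $C_n=C_n^{a,b}$ and $0\le n\le N$.*

*(i) On level $N$ we have $EC_n=s_{abq^{2n}}(N-n)\,C_n$.*

*(ii) For $0\le j\le N$ there is a polynomial $\pi_j$ of degree at most $j$, independent of $n$, such that*

$$
C_n(N-j,j)=\pi_j(\mu_n)\,C_n(N,0),\qquad \mu_n=q^{-n}+abq^{n-1}.
$$

*Proof.* (i) For $N=n$ both sides vanish. For $N>n$, insert (1) and cancel the common factors. What remains is

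$$
(1-q^x)\,Q_n(x-1;N-1)+(q^x-q^N)\,Q_n(x;N-1)=(1-q^N)\,Q_n(x;N).
$$

This holds term by term, by the identity $(1-q^z)(q^{1-z})_k=(q^k-q^z)(q^{-z})_k$ at $z=x$ and $z=N$.

(ii) As a map from level $N-1$ to level $N$, the operator $E$ is a bidiagonal matrix with positive entries on both diagonals. So $EE^{\mathsf T}$ is tridiagonal, with positive entries next to the diagonal. By (i) and (H), $C_n$ is an eigenvector of $EE^{\mathsf T}$ with eigenvalue

$$
s_{abq^{2n}}(N-n)^2=1+abq^{2N-1}-q^N\mu_n .
$$

The eigenvalue equation is thus a three-term recurrence in $j$ whose dependence on $n$ is linear in $\mu_n$. Solving it from $j=0$ gives (ii). ∎

## 4. Three factors

Let $d=3$ and $(a_1,a_2,a_3)=(a,b,c)$. For $0\le m,n\le N$, the two bases are

$$
\begin{aligned}
\xi_m^N(\mathbf y)&=C_m^{b,c}(y_2,y_3)\;C_{N-m}^{a,\,bcq^{2m}}(y_1,\,y_2+y_3-m),\\
\psi_n^N(\mathbf y)&=C_n^{a,b}(y_1,y_2)\;C_{N-n}^{abq^{2n},\,c}(y_1+y_2-n,\,y_3).
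\end{aligned}
$$

Both vanish if some $y_i$ is negative.

**Proposition.** $\displaystyle \xi_m^N=\sum_{n=0}^NK_{mn}(a,b,c;N)\,\psi_n^N$.

*Proof.* **Step 1: an orthogonal connection matrix exists.** Apply Lemma (i) to the first factor and then to the second. On each level $L\ge N$ this gives

$$
E\xi_m^N=s_{abcq^{2N}}(L-N)\,\xi_m^N,\qquad E\psi_n^N=s_{abcq^{2N}}(L-N)\,\psi_n^N. \tag{6}
$$

For $\psi_n^N$ we used $(ab)^{1/2}q^{y_1+y_2}=(abq^{2n})^{1/2}q^{y_1+y_2-n}$.

By (6), the image of $E$ in level $N$ is spanned by the $\xi_m^{N'}$ with $N'<N$, and also by the $\psi_n^{N'}$ with $N'<N$. Its orthogonal complement therefore has the two orthonormal bases $(\xi_m^N)_m$ and $(\psi_n^N)_n$. So there is an orthogonal matrix $R$ such that, on level $N$,

$$
\xi_m^N=\sum_nR_{mn}\psi_n^N,\qquad \psi_n^N=\sum_mR_{mn}\xi_m^N. \tag{7}
$$

By (6), these relations pass to all higher levels. On lower levels both sides vanish.

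It remains to show that $R=K$. All matrices below are indexed by $0,\dots,N$. The matrices

$$
V_{mk}=\sqrt{u_m}\,(q^{-m},bcq^{m-1})_k,\qquad W_{nk}=\sqrt{v_n}\,(q^{-n},abq^{n-1})_k
$$

are lower triangular and invertible. Define $G$ by

$$
R=VGW^{\mathsf T}.
$$

**Step 2: the edge $y_1=0$ shows that $G$ is upper triangular.** The matrix

$$
T_{nj}=\psi_n^N(0,j,N-j)=C_n^{a,b}(0,j)\,C_{N-n}^{abq^{2n},c}(j-n,N-j)
$$

is upper triangular, and it is invertible by (4). Put $\omega_j=\omega^{b,c}(j,N-j)$. By (1) and (4),

$$
\xi_m^N(0,j,N-j)=(-1)^N(q)_N\sqrt{u_m\omega_j}\;Q_m^{b,c}(j;N)=(VU)_{mj},
$$

where

$$
U_{kj}=(-1)^N(q)_N\sqrt{\omega_j}\;\frac{(q^{-j})_k\,q^k}{(q,b,q^{-N})_k}
$$

is upper triangular. On this edge the first relation in (7) reads $VU=RT$, that is,

$$
U=G\,W^{\mathsf T}\,T. \tag{8}
$$

Hence $G$ is upper triangular.

**Step 3: the edge $y_3=0$ shows that $G$ is lower triangular.** The matrix

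$$
T'_{mj}=\xi_m^N(N-j,j,0)=C_m^{b,c}(j,0)\,C_{N-m}^{a,bcq^{2m}}(N-j,j-m)
$$

is upper triangular, and it is invertible by (5). By Lemma (ii) and (5),

$$
\psi_n^N(N-j,j,0)=\pi_j(\mu_n)\,\psi_n^N(N,0,0)=\pi_j(\mu_n)\sqrt{v_n}\,\sqrt{(ab)^Nq^{N(N-1)}(q,a)_N}.
$$

The product $(q^{-n},abq^{n-1})_k=\prod_{i=0}^{k-1}(1-q^i\mu_n+abq^{2i-1})$ is a polynomial in $\mu_n$ of degree exactly $k$. Expanding $\pi_j$ in these polynomials gives $\psi_n^N(N-j,j,0)=(WU')_{nj}$ with $U'$ upper triangular.

On this edge the second relation in (7) reads $WU'=R^{\mathsf T}T'$, that is, $U'=G^{\mathsf T}V^{\mathsf T}T'$. Hence $G^{\mathsf T}$ is upper triangular.

**Step 4: read off the diagonal.** So $G$ is diagonal, and (8) gives $G_{kk}=U_{kk}/(W_{kk}T_{kk})$. By (4),

$$
\sqrt{v_k}\;T_{kk}=\frac{(-1)^N\sqrt{b^{-N}\omega_k}}{(abq^{k-1})_k\,(tq^k)_{N-k}}.
$$

Therefore

$$
G_{kk}=b^{N/2}(q,t)_N\,\frac{q^k}{(q,b,t,q^{-N})_k},
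$$

and $R_{mn}=\sum_kV_{mk}G_{kk}W_{nk}$ is exactly (2). ∎

## 5. Any number of factors

**Proof of (a).** We use induction on $d$. For $d=2$ the two bases coincide.

Let $d\ge3$ and $N=m_{d-2}+m_{d-1}$. The last two factors of $\Xi_{\mathbf m}(\mathbf y)$ form the function $\xi^N_{m_{d-2}}$ with parameters $(a_1,b_{d-2},a_d)$, evaluated at $(y_1,\,Y_{d-1}-y_1-M_{d-3},\,y_d)$. The Proposition gives

$$
\begin{aligned}
\Xi_{\mathbf m}(\mathbf y)=\sum_{i=0}^N\;&K_{m_{d-2},\,i}(a_1,b_{d-2},a_d;N)\;\Xi_{(m_1,\dots,m_{d-3},i)}(y_1,\dots,y_{d-1})\\
&\times C_{N-i}^{a_1b_{d-2}q^{2i},\,a_d}(Y_{d-1}-M_{d-3}-i,\;y_d).
\end{aligned}
$$

By induction, the shorter $\Xi$ expands in the $\Psi_{(n_1,\dots,n_{d-2})}$ with $N_{d-2}=M_{d-3}+i$, and the coefficients are $K^{(1)}\cdots K^{(d-3)}$.

Put $n_{d-1}=N-i$. Then the displayed $K$ is $K^{(d-2)}$, and the displayed $C$ is the last factor of $\Psi_{\mathbf n}$. Every $\mathbf n$ with $N_{d-1}=M_{d-1}$ occurs exactly once, except those with $N_{d-2}<M_{d-3}$, for which $K^{(d-2)}=0$. This proves the first formula.

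The sum is finite and its coefficients do not depend on $\mathbf y$. Letting $y_1\to\infty$ therefore gives the second formula. ∎

**Proof of (b).** The positive discrete series representation $\mathcal V^a$ has an orthonormal basis $(e_x)_{x\in\mathbb N}$, with

$$
q^{A_0}e_x=a^{1/2}q^xe_x,\qquad A_+e_x=\frac{q^{1/4}}{1-q}\,s_a(x+1)\,e_{x+1},\qquad A_-=A_+^{\mathsf T}.
$$

The coproduct is $\Delta(A_0)=A_0\otimes1+1\otimes A_0$ and $\Delta(A_\pm)=A_\pm\otimes1+q^{A_0}\otimes A_\pm$. On coordinates in the product basis of a tensor product, $A_+$ thus acts as $q^{1/4}(1-q)^{-1}E$, and $A_-$ acts as its transpose.

By (H), the maps $e_j\mapsto\sum_{x+y=n+j}C_n^{a,b}(x,y)\,e_x\otimes e_y$ combine to a unitary map

$$
\bigoplus_{n\ge0}\mathcal V^{abq^{2n}}\longrightarrow\mathcal V^a\otimes\mathcal V^b .
$$

It intertwines $A_0$ by inspection, $A_+$ by Lemma (i), and $A_-$ by transposition. So the $C_n^{a,b}$ are the Clebsch–Gordan coefficients.

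Their nested products $\Xi_{\mathbf m}$ and $\Psi_{\mathbf n}$, restricted to each level, are therefore the coordinates of the two coupled bases. The $3nj$-symbols are by definition the transition coefficients between these bases, and (a) computes them. ∎

## 6. The standard normalizations: proof of (c)

We use three elementary rewritings of products:

$$
(q^{-N})_m=(-1)^mq^{m(m-1)/2-Nm}\frac{(q)_N}{(q)_{N-m}}, \tag{9}
$$

$$
\frac{(z)_{N-m}}{(q)_{N-m}}=\frac{(z)_N}{(q)_N}\,\frac{(q^{-N})_m}{(q^{1-N}/z)_m}\Big(\frac qz\Big)^m, \tag{10}
$$

$$
(zq^{m-1})_m\,(zq^{2m})_{N-m}=\frac{1-z/q}{1-zq^{2m-1}}\,\frac{(z)_N\,(zq^N)_m}{(z/q)_m}. \tag{11}
$$

Identities (9) and (11) also convert (1) into the form of $\widehat h_n$ printed in [6].

### One variable

Put

$$
w_m(a,b,c)=\frac{1-bcq^{2m-1}}{1-bc/q}\;\frac{(bc/q,\,b,\,t,\,q^{-N})_m}{(q,\,c,\,q^{1-N}/a,\,bcq^N)_m}\Big(\frac q{ab}\Big)^m,
\qquad \tau=\frac{b^N(a,c)_N}{(ab,bc)_N}.
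$$

The $q$-Racah parameters of [6] are given by $q^{\mathfrak a+1}=b$, $q^{\mathfrak b+1}=c$ and $q^{\mathfrak c}=abq^{N-1}$. With this substitution, the standard definition reads $\widehat r_m(n)=\sqrt{\sigma(n)/\upsilon(m)}\;r_m(n)$, where

$$
\sigma(n)=w_n(c,b,a),\qquad \upsilon(m)=\frac{r_m(0)^2}{\tau\,w_m(a,b,c)}.
$$

Identity (10) with $z=a$ and identity (11) with $z=bc$ give $u_m=u_0\,w_m(a,b,c)$. Exchanging $a$ and $c$ gives $v_n=v_0\,w_n(c,b,a)$. Also $b^N(q,t)_N^2\,u_0v_0=\tau$. Since $\Phi_{mn}=r_m(n)/r_m(0)$ and $r_m(0)$ has sign $(-1)^m$, formula (2) says that

$$
K_{mn}=(-1)^m\,\widehat r_m(n).
$$

### Several variables

Write $K_{mn}=(-1)^m\sqrt\rho\;r_m(n)$, so that $\rho=b^N(q,t)_N^2\,u_mv_n/r_m(0)^2$. Using (9) and $g_l(a,z)\,g_l(z,a)=(q,azq^{l-1})_l^{-2}$, we get

$$
\rho=\frac{a^mq^{-m^2}g_m(b,c)}{(b)_m^2}\;\cdot\;b^{N-n}q^{2mN}\;\cdot\;\frac{g_n(b,a)}{g_{N-m}(bcq^{2m},a)}\;\cdot\;g_{N-n}(c,abq^{2n}). \tag{12}
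$$

Fix $\mathbf m$ and write $M=M_{d-1}=N_{d-1}$. Suppose first that $0\le m,n\le N$ holds in (3) for every $k$. Substitute (3) in (12) and multiply over $k=1,\dots,d-2$. The factors behave as follows.

* The first factor is independent of $\mathbf n$.
* The second equals $(a_2\cdots a_{k+1})^{n_{k+1}}\,q^{2(M_kN_{k+1}-M_{k-1}N_k)-2m_kM_{k-1}}$. Its product is $\prod_k a_{k+1}^{-N_k}$ times a constant independent of $\mathbf n$.
* The third telescopes to $g_{n_1}(a_2,a_1)/g_{m_{d-1}}(b_{d-1},a_1)$.
* The fourth equals $g_{n_{k+1}}(a_{k+2},p_{k+1})$. The numerator $g_{n_1}(a_2,a_1)$ just found is the case $k=0$ of this expression.

By the definition of $g$,

$$
g_{n_{k+1}}(a_{k+2},p_{k+1})=\frac{(a_{k+2})_{n_{k+1}}\,(q^{\beta_{k+1}})_{N_k+N_{k+1}}}{(q)_{n_{k+1}}\,(q^{\beta_k+1})_{N_k+N_{k+1}}}\cdot\frac{(q^{\beta_k+1})_{2N_k}}{(q^{\beta_{k+1}})_{2N_{k+1}}}.
$$

The product of the last fractions over $k=0,\dots,d-2$ is

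$$
\frac1{(q^{\beta_{d-1}})_{2M}}\prod_{k=1}^{d-2}\frac{1-q^{\beta_k+2N_k}}{1-q^{\beta_k}}.
$$

The product of the $\rho$'s is therefore $\kappa_{\mathbf m}\,\chi(\mathbf n)$, where the collected constants are

$$
\kappa_{\mathbf m}=\frac{a_1^{M_{d-2}}(a_2\cdots a_{d-1})^M\,q^{M_{d-2}(2M-M_{d-2})}}{(q^{\beta_{d-1}})_{2M}\;g_{m_{d-1}}(b_{d-1},a_1)}\;\prod_{k=1}^{d-2}\frac{g_{m_k}(b_k,a_{k+2})}{(b_k)_{m_k}^2}.
$$

Thus

$$
\mathcal R_{\mathbf m}(\mathbf n)=(-1)^{M_{d-2}}\sqrt{\kappa_{\mathbf m}\,\chi(\mathbf n)}\;Z_{\mathbf m}(\mathbf n). \tag{13}
$$

Now suppose that $0\le m,n\le N$ fails in (3) for some $k$, so that $\mathcal R_{\mathbf m}(\mathbf n)=0$. For the least such $k$ we have $0\le n\le N<m$. The series in $r^{(k)}$ then stops at index $n$, while its prefactor $(q^{-N})_m$ vanishes. So $Z_{\mathbf m}(\mathbf n)=0$, and (13) holds in this case too.

Finally, both bases in the first formula of (a) are orthonormal on level $M$, so $\sum_{\mathbf n}\mathcal R_{\mathbf m}(\mathbf n)^2=1$. By (13), $\kappa_{\mathbf m}=1/\Upsilon_{\mathbf m}$. This proves (c). ∎

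Since $\mathcal R$ is an orthogonal matrix, (13) also recovers the orthogonality relation of Gasper and Rahman [5], with the squared norm $1/\kappa_{\mathbf m}$ in closed form.
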